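\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Simple and self-intersecting geodesics of meromorphic connections with real periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\omega$-limit sets of simple geodesics for all meromorphic connections with real periods on a compact Riemann surface, with poles of any order. Such a geodesic tends to a pole, is periodic, or is a dense trajectory of a quadratic differential of finite area on a domain bounded by saddle connections. We then show that the classification fails for self-intersecting geodesics, even for Fuchsian connections on the sphere. To this end we construct convex polygons with a recurrent, non-periodic billiard trajectory whose closure has Hausdorff dimension arbitrarily close to one.
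\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\nabla$ be a \emph{meromorphic connection} on the tangent bundle of a compact connected Riemann surface $S$. In a local coordinate $z$ it is given by a meromorphic form $\eta=f\,dz$, through the formula $\nabla\partial_z=\eta\otimes\partial_z$. We write $\Sigma$ for the finite set of poles and put $S^o=S\setminus\Sigma$. A pole is \emph{Fuchsian} if it is a simple pole of $\eta$, and \emph{irregular} otherwise. The \emph{geodesics} of $\nabla$ are the non-constant real curves in $S^o$ solving $z''+f(z)z'^2=0$. The connection has \emph{real periods} if its monodromy takes values in the unit circle.

The $\omega$-limit sets of simple geodesics were first studied by Abate and Tovena \cite{AT} on the sphere, and by Abate and Bianchi \cite{AB} in any genus. For Fuchsian connections with real periods, Abate and Rakhimov \cite[Theorem 1.1]{AR} reduced the possibilities to five: a pole, the geodesic itself when it is periodic, a transversally Cantor-like set, a region bounded by saddle connections, and the whole surface. Recently Kholikova and Eralieva \cite{KE} excluded the Cantor-like case, under the same hypotheses.

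These results have three hypotheses: the periods are real, the poles are Fuchsian, and the geodesic is simple. The first is needed, because dilation surfaces carry Cantor-like limit sets (see \cite{BFG,KE}). In this paper we show that the second can be removed and that the third cannot.

A \emph{saddle connection} is a geodesic tending to a pole at both ends. A \emph{graph of saddle connections} is a connected graph in $S$ with poles as vertices and disjoint simple saddle connections as edges. A \emph{spike} is an edge lying on no cycle. Our first result allows arbitrary poles, and it also identifies the connection on the limit set.

\begin{theorem}\label{t:simple}
Let $\nabla$ be a meromorphic connection with real periods on a compact connected Riemann surface $S$. Let $\sigma\colon[0,\varepsilon)\to S^o$ be a maximal simple geodesic, with $\omega$-limit set $W$. Then either
\begin{enumerate}
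\item $\sigma$ tends to a pole; or
\item $\sigma$ is periodic; or
\item the interior $\Omega$ of $W$ is connected, contains $\sigma$ and is dense in $W$, and $\sigma$ is a horizontal trajectory of a meromorphic quadratic differential of finite area on $\Omega$ which is $\nabla$-parallel on $\Omega\setminus\Sigma$.
\end{enumerate}
In case $(3)$ the monodromy of $\nabla$ on $\Omega\setminus\Sigma$ lies in $\{\pm1\}$, and every pole in $\Omega$ is Fuchsian with residue in $\frac12\mathbb Z\cap[-\frac12,\infty)$. Moreover, either $W=S$, or $\partial W$ consists of finitely many saddle connections of finite length with their endpoints, and each of its components is a graph of saddle connections without spikes.
\end{theorem}

Thus case (3) puts arithmetic conditions on the connection. On the sphere they can be read from the residues.

\begin{corollary}\label{c:sphere}
Let $\nabla$ be a meromorphic connection with real periods on $\mathbb P^1(\mathbb C)$. If some maximal simple geodesic is not periodic and does not tend to a pole, then there are four disjoint sets of poles, each with total residue in $\frac12+\mathbb Z$.
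\end{corollary}

Self-intersecting geodesics were studied by Rakhimov \cite{R} when the rotational part of the monodromy is finite. In view of Theorem~\ref{t:simple}, one may expect that for real periods the limit set of \emph{any} geodesic is a pole, is a finite union of periodic geodesics and saddle connections, or has interior points. Our second result disproves this. We call a trajectory \emph{recurrent} if it is contained in its own $\omega$-limit set.

\begin{theorem}\label{t:thin}
Let $\delta>0$.
\begin{enumerate}
\item There is a convex polygon with a recurrent, non-periodic billiard trajectory, never hitting a vertex, whose closure has Hausdorff dimension less than $1+\delta$.
\item There is a Fuchsian meromorphic connection with real periods on $\mathbb P^1(\mathbb C)$, with all residues in $(-1,0)$, having a recurrent, non-periodic geodesic $\sigma\colon\mathbb R\to S^o$ whose $\omega$-limit set has Hausdorff dimension less than $1+\delta$.
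\end{enumerate}
For $\delta\le1$ these sets have zero area and are nowhere dense.
\end{theorem}

Billiard trajectories in convex polygons that are neither periodic nor dense go back to Galperin \cite{G}; for triangles see Slipantschuk, Bandtlow and Just \cite{SBJ}. Those trajectories fill a region with non-empty interior. We know of no earlier nowhere dense example. We do not classify the limit sets of self-intersecting geodesics, and we do not know whether dimension exactly one can occur in Theorem~\ref{t:thin}.

The proof of Theorem~\ref{t:simple} begins by grouping the return arcs to a transversal into finitely many bands and following the gaps along them. This is the method of \cite[Section 4]{KE}, which we give in a form that uses no information on the poles. We then show that the leaves of $W$ are parallel, and we control $\partial W$ by a local lemma valid at poles of any order. For polyhedral surfaces with a \emph{dense} simple geodesic, and for convex polyhedra, the restriction on the monodromy is due to Itoh, Rouyer and V\^{\i}lcu \cite{IRV}. A general study of irregular poles can be found in \cite{BCT}; we shall not need it.

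The proof of Theorem~\ref{t:thin} is by renormalization. We place slightly tilted mirrors around a cone point, in such a way that certain long sequences of reflections act as the same system of mirrors with much smaller tilts. The distances and the tilts of the mirrors are two eigenvectors of the matrix of an explicit substitution.

Section~\ref{s:prel} fixes the notation, and Section~\ref{s:local} contains the local lemma. Theorem~\ref{t:simple} and Corollary~\ref{c:sphere} are proved in Section~\ref{s:PB}. In Section~\ref{s:mirrors} we build the system of mirrors, and in Section~\ref{s:thin} we fold it into a convex polygon and prove Theorem~\ref{t:thin}.

\section{Preliminary notions}\label{s:prel}

Let $\nabla$ have real periods. Then $S^o$ carries a flat metric with the same geodesics as $\nabla$ \cite[Proposition 1.2]{AT}. Locally it is $|dw|$, where $dw=e^Kdz$ and $dK=\eta$. The \emph{flat coordinates} $w$ differ by Euclidean motions. Lengths and areas refer to this metric, and geodesics have unit speed. Conversely, a flat metric with cone points on a closed oriented surface defines a Fuchsian connection with real periods, and a cone angle $2\pi(\rho+1)$ corresponds to the residue $\rho$ (see \cite[Section 3]{R}).

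\begin{definition}
A geodesic is \emph{simple} if it is injective, or periodic with an embedded circle as support. The \emph{$\omega$-limit set} of $\sigma\colon[0,\varepsilon)\to S^o$ is $\bigcap_{t<\varepsilon}\overline{\sigma([t,\varepsilon))}$, with closures taken in $S$. Two geodesics \emph{cross} if they meet transversally at interior points.
\end{definition}

Let $\sigma$ be a maximal injective geodesic that does not tend to a pole. Its $\omega$-limit set $W$ is connected, so it contains a regular point. It follows that $\varepsilon=\infty$. If $t_k\to\infty$ and $\sigma(t_k)\to x\in S^o$, then the tangent lines at $\sigma(t_k)$ converge to a line depending only on $x$, since two different limits would force $\sigma$ to cross itself. We get a continuous line field on $W\cap S^o$, as in \cite{AB}.

\begin{definition}
The \emph{leaf} through $x\in W\cap S^o$ is the geodesic tangent to this line at $x$, maximal in both directions.
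\end{definition}

Every compact arc of a leaf is a limit of arcs of $\sigma$. Hence leaves lie in $W$, and they cross neither $\sigma$ nor each other.

\section{Local behaviour around poles}\label{s:local}

The next lemma contains all we need to know about the poles.

\begin{lemma}\label{l:rect}
Let $\nabla$ have real periods, let $R\subset\mathbb C$ be a bounded open rectangle, and let $\iota\colon R\to S^o$ be a holomorphic local isometry. Then $\iota$ extends to a continuous map $\overline R\to S$ sending only finitely many points to poles.
\end{lemma}

\begin{proof}
The cluster set of $\iota$ at $w_0\in\partial R$ is connected. If it contains a regular point, it reduces to that point, because $\iota$ is $1$-Lipschitz. Otherwise it is a single pole. Hence $\iota$ extends continuously.

Suppose that $\iota(w_0)$ is a pole $p$, and write $\eta=f\,dz$ in a chart centered at $p$. Near $w_0$ the function $z(w)=z(\iota(w))$ satisfies $z''+f(z)z'^2=0$. Therefore
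\[
Q:=\frac1{f(z)z'}\qquad\text{satisfies}\qquad Q'=1-\frac{f'(z)}{f(z)^2}.
\]
As $w\to w_0$ we have $Q'\to\kappa$, where $\kappa=1$ if $p$ is irregular and $\kappa=1+1/\rho$ if $p$ is Fuchsian with residue $\rho$. A Fuchsian pole with $\rho=-1$ is at infinite distance, since near it the metric is comparable to $|dz|/|z|$. So $\kappa\ne0$. Consequently $Q$ is bi-Lipschitz on the convex set $R\cap B$, for a small disc $B$ centered at $w_0$, and it extends injectively to the closure.

If $w_1\in\overline R\cap B$ and $\iota(w_1)=p$, then $Q(w_1)=0$. Indeed, otherwise $f(z)z'$ would be bounded near $w_1$. Then $z'/z$, and hence $\log|z|$, would be bounded there, whereas $z\to0$. Thus $w_0$ is isolated in the compact set $\iota^{-1}(\Sigma)$.
\end{proof}

\section{A Poincar\'e--Bendixson theorem}\label{s:PB}

In this section $\nabla$ has real periods, $\sigma\colon[0,\infty)\to S^o$ is an injective geodesic not tending to a pole, and $W$ is its $\omega$-limit set.

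\subsection{Return arcs}

\begin{lemma}\label{l:noper}
No leaf of $W$ is periodic.
\end{lemma}

\begin{proof}
A periodic leaf $c$ is disjoint from $\sigma([1,\infty))$: it does not cross $\sigma$, and a tangency would make $\sigma$ periodic. A neighbourhood of $c$ is the locally isometric image of a flat cylinder with core $c$. Take it so thin that it misses $\sigma(1)$. At some time $t>1$ the geodesic $\sigma$ is in this neighbourhood, and it lifts to a straight line in the cylinder. If the line is parallel to the core, then $\sigma$ is periodic. If not, following it forward or backward we find that $\sigma$ meets $c$ at a time greater than $1$. Both cases are impossible.
\end{proof}

Take a flat chart centered at a point of $W\cap S^o$ in which the leaf through that point is horizontal. Let $I$ be a short compact vertical segment, with the origin in its interior and with endpoints not on $\sigma$. We regard $I$ as a real interval. Let $1\le t_0<t_1<\cdots$ be the times $t\ge1$ at which $\sigma$ meets $I$, and put
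\[
x_k=\sigma(t_k),\qquad \gamma_k=\sigma|_{[t_k,t_{k+1}]},\qquad X=\overline{\{x_k\mid k\ge1\}}\subseteq I.
\]
The chords of $\sigma$ of a fixed small length centered at the $x_k$ are disjoint and do not cross the horizontal leaf. So, if $I$ is short enough, their slopes are small and extend to a Lipschitz function $\beta\colon X\to\mathbb R$. The set $X$ is infinite, and the lengths of the $\gamma_k$ are bounded below. Let $c_x$ be the geodesic through $x\in X$ with slope $\beta(x)$. It either prolongs $\sigma$ or is a leaf.

Slit $S$ along $I$, and call $I^+$ and $I^-$ the two sides of the slit. The $\gamma_k$ become disjoint simple arcs with ends on $I^+\sqcup I^-$. A \emph{band} is a closed disc without poles in the slit surface, bounded by two of these arcs and by two segments of $I^+\sqcup I^-$, its \emph{bases}. A band is flat, with four geodesic sides and angles less than $\pi$, so it is a convex Euclidean quadrilateral. An arc $\gamma_k$ with one end on a base crosses the band to the other base.

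\begin{lemma}[cf.\ {\cite[Section 4.2]{KE}}]\label{l:bands}
The arcs $\gamma_k$ fall into finitely many classes such that any two arcs in a class bound a band. Moreover, there is a finite set $E\subset I^+\sqcup I^-$, containing the ends of $\gamma_0$, with the following property. Every compact interval of $I^\pm$, possibly a point, with endpoints in $X$ and disjoint from $E$ lies in the interior of a base of a band.
\end{lemma}

\begin{proof}
Mark the poles and the two tips of the slit. No $\gamma_k$ cuts off a disc without marked points, because there are no flat geodesic bigons. On a compact surface with finitely many marked points, disjoint essential arcs belong to finitely many isotopy classes, and two disjoint isotopic arcs bound a quadrilateral without marked points. This gives the first assertion.

To each class associate the two closed intervals spanned by the corresponding ends of its arcs. These finitely many intervals cover both copies of $X$. Let $E$ consist of their endpoints and of the ends of $\gamma_0$. An interval as in the statement lies in the interior of one of them, and so strictly between the ends of two arcs of one class.
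\end{proof}

\subsection{Gaps and slopes}

A \emph{gap} is a component of $I\setminus X$ with both endpoints in $X$.

\begin{lemma}\label{l:gaps}
There are only finitely many gaps. Consequently, $X$ contains an interval.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a gap, and choose a side of $I$ on which $[x,y]$ misses $E$. The geodesics $c_x$ and $c_y$ cross a band, as arcs $\gamma_k$ with $k\ge1$ or as limits of such arcs. They arrive at two distinct points $x',y'\in X$. These points bound a gap: an arc ending at a point $x_k$ between them, with $k\ge1$, would have its other end in $(x,y)$, which is impossible. We say that the two gaps are \emph{linked}. Each side of a gap carries at most one link, and all but finitely many sides carry one. So the components of the graph of links are paths and cycles, and only finitely many of them are finite paths.

Suppose that there is a cycle. Then $c_x$ is periodic for an endpoint $x$ of one of its gaps. This contradicts either Lemma~\ref{l:noper} or the injectivity of $\sigma$.

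Suppose that there is an infinite path. Its gaps are distinct, so their lengths tend to zero. Develop in the plane the chain of convex quadrilaterals joining them. The two bounding geodesics become half-lines. The signed distance from a point moving on the second half-line to the line containing the first is an affine function of time. It is positive on $[0,\infty)$, and hence non-decreasing. But at each gap it is at most the length of that gap, a contradiction.

So there are finitely many gaps. Since $X$ is compact and infinite, it contains an interval.
\end{proof}

\begin{lemma}\label{l:parallel}
The slope $\beta$ is constant on every open interval $I_0\subset X$.
\end{lemma}

\begin{proof}
We have $I_0\subset W$, so $c_y$ is a leaf for every $y\in I_0$. By Lemma~\ref{l:bands}, following the geodesics $c_x$ to their next intersection with $I$ defines an injective map from $(X\times\{\pm\})\setminus E$ to $X\times\{\pm\}$. Only countably many points have an iterate in $E$. Thus $c_x$ is defined for all real times, except for countably many $x\in I_0$.

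Fix a non-exceptional $x$ and $T>0$. Develop a neighbourhood of a long compact arc of $c_x$. For $y\in I_0$ close to $x$, the leaves $c_x$ and $c_y$ appear as the graphs of $t\mapsto x+\beta(x)t$ and $t\mapsto y+\beta(y)t$ over $[-T,T]$. They do not cross, so $|\beta(y)-\beta(x)|\le|y-x|/T$. As $T$ is arbitrary, $\beta'(x)=0$. Since $\beta$ is Lipschitz, it is constant on $I_0$.
\end{proof}

\subsection{The limit set}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
Assume that neither (1) nor (2) holds. By Lemmas~\ref{l:gaps} and~\ref{l:parallel}, $W$ contains an open set filled by parallel segments of leaves. Choose $I$ anew inside this set, perpendicular to the leaves. Now $X=I$ and $\beta\equiv0$, so all bands are rectangles.

For each infinite class in Lemma~\ref{l:bands}, the interiors of its bands fill an isometrically embedded bounded open rectangle. Call these rectangles $R_1,\dots,R_l$. All but finitely many arcs $\gamma_k$ cross one of them, and the arcs are dense in each of them because $X=I$. Hence
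\[
W=\overline{R_1}\cup\dots\cup\overline{R_l}.
\]
In particular $W=\overline\Omega$. By Lemma~\ref{l:rect}, the set $W\setminus\bigcup R_i$ is contained in the union of $I$, of $\Sigma$, and of finitely many arcs of leaves of finite length. So $\Omega\setminus\Sigma$ has finite area. The line field is continuous and is parallel on each $R_i$, hence it is parallel on $\Omega\setminus\Sigma$.

Put $q=dw^2$ in the flat coordinates that make the line field horizontal. This is a parallel holomorphic quadratic differential on $\Omega\setminus\Sigma$, so the monodromy there lies in $\{\pm1\}$. As its area is finite, $q$ extends meromorphically to $\Omega$ with at most simple poles. If $q=\phi\,dz^2$, then $\eta=d\phi/(2\phi)$. This gives the assertion on the poles in $\Omega$.

A leaf that meets $\Omega$ is contained in $\Omega$, since the neighbouring parallel leaves fill a neighbourhood of each of its compact arcs. The geodesic $\sigma$ meets $I\subset\Omega$ and is part of a leaf, so it lies in $\Omega$. It is dense there, and thus $\Omega$ is connected.

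It also follows that $\partial W\setminus\Sigma$ is a union of leaves contained in finitely many arcs of leaves of finite length. By Lemma~\ref{l:noper} none is periodic, so they are finitely many saddle connections of finite length. Since $W=\overline\Omega$, no point of $\partial W$ is isolated, and each of these saddle connections has $\Omega$ on one side and $S\setminus W$ on the other. A spike would have the same component of $S\setminus\partial W$ on both sides, so there are no spikes. Finally, if $\partial W$ is empty then $W=S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sphere}]
We are in case (3), and $\Omega\setminus\Sigma$ is a finitely connected planar domain. The monodromy around a component $K$ of its complement is $\exp\bigl(2\pi i\sum_{p\in K}\operatorname{Res}_p\nabla\bigr)=\pm1$. The number of components giving $-1$ is even, and we must show that it is at least four. If it is at most two, then the double cover orienting the line field is a union of planar surfaces. A lift of $\sigma$ is an orbit of a vector field on this cover. By the Jordan curve theorem it meets each of the two lifts of $I$ in a monotone sequence. This contradicts $X=I$.
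\end{proof}

\section{A self-similar system of mirrors}\label{s:mirrors}

\subsection{Mirrors around a cone point}\label{ss:cone}

Let $r$ be a large integer, and put $n=2r$ and $N=13^r$. Take $n$ copies $H_1,\dots,H_n$ of the half-plane $\{(x,y)\mid x\ge0\}$, with indices modulo $n$. Glue $H_j$ to $H_{j+1}$ along $\{x=0,\ y\ge0\}$ if $j$ is even, and along $\{x=0,\ y\le0\}$ if $j$ is odd. We obtain a flat cone $\mathcal C$ of angle $n\pi$, with vertex $O$.

The \emph{state} $(p,\theta)$ in $H_j$ is the line $y\cos\theta-x\sin\theta=p$, travelled in the direction $(\cos\theta,\sin\theta)$. The \emph{mirror} $(L,a)$ is the line $x\cos\frac a2-y\sin\frac a2=\frac L2$. If $p$, $\theta$ and $a$ are small, a trajectory with state $(p,\theta)$ bounces on this mirror, returns to $x=0$, and enters an adjacent half-plane with state
\begin{equation}\label{e:bounce}
(p',\theta')=\bigl(p+L\sin(\theta+\tfrac a2),\ \theta+a\bigr).
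\end{equation}
Indeed, the reflection in the mirror followed by $(x,y)\mapsto(-x,y)$ is the rotation by $a$ followed by the translation by $-L(\cos\frac a2,\sin\frac a2)$. The trajectory uses the upper gluing if $p'>0$, and the lower one if $p'<0$.

We shall use mirrors labelled by the \emph{letters} $0,1,\dots,n$. The mirror $b\ge1$ lies in $H_b$. The mirror $0$ is an extra mirror in $H_n$, closer to $O$ than the mirror $n$, and ending just above the $x$-axis. In accordance with the gluings, we call
\[
\{0,1\},\ \{n,1\},\ \{2,3\},\ \{4,5\},\ \dots,\ \{n-2,n-1\}
\]
the \emph{positive pairs}, and $\{1,2\},\{3,4\},\dots,\{n-1,n\}$ the \emph{negative pairs}.

\subsection{The substitution}

Consider the words
\[
u=1(01)^5,\qquad w_m=2121\ 232\ 3(43)^m\ 232\ 1212,
\]
in which each digit is a letter, and define a substitution $\tau$ by
\begin{gather*}
\tau(b)=b+2\quad(1\le b\le n-2),\\
\tau(0)=2121\ 01010\ 1212,\qquad \tau(n-1)=u\,w_{N+1}\,u,\qquad \tau(n)=w_N.
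\end{gather*}
Every $\tau(b)$ is a palindrome. The map sending $b$ to the first letter of $\tau(b)$ takes positive pairs to positive pairs and negative pairs to negative pairs.

For a vector $v=(v_0,\dots,v_n)$ and a word $w$, let $v_w$ be the sum of the $v_b$ over the letters of $w$, with multiplicity. Define the matrix $M$ by $(Mv)_b=v_{\tau(b)}$. The equation $Mv=tv$ means that $v_{b+2}=tv_b$ for $1\le b\le n-2$, and that
\begin{align}
tv_0&=3v_0+6v_1+4v_2,\label{e:1}\\
t^r(v_1-v_2)&=10v_0+12v_1+t(v_1+v_2),\label{e:2}\\
t^rv_2&=4v_1+8v_2+t\bigl((N+3)v_1+Nv_2\bigr).\label{e:3}
\end{align}
In this subsection and the next one, all asymptotic notation refers to $r\to\infty$.

\begin{lemma}\label{l:eigen}
For large $r$ there are $\lambda,\mu>0$, a positive vector $L$ and a real vector $a$ such that
\[
ML=\lambda L,\qquad Ma=\mu a,\qquad L_1+L_2=4,\qquad a_1+a_2=2,
\]
and moreover
\begin{gather*}
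\lambda\to13,\qquad \lambda^{r-1}=2N+O(1),\qquad (L_0,L_1,L_2)\to(2,2,2),\\
N\mu\to2,\qquad (a_0,a_1,a_2)\to(-6,5,-3),\\
\frac{L_1-L_2}\mu\to\frac{24}{13},\qquad \frac{5a_0+6a_1}\mu\to-1,\qquad \frac{3a_1+5a_2}\mu\to-\frac{27}4.
\end{gather*}
\end{lemma}

\begin{proof}
The non-negative matrix $M$ is irreducible. Let $\lambda$ and $L$ be its Perron--Frobenius eigenvalue and eigenvector, with $L_1+L_2=4$. By \eqref{e:2} we have $L_2<2$. Then \eqref{e:3} gives $\lambda^{r-1}>2N$, so $\lambda>13$, and \eqref{e:1} shows that $L_0$ is bounded. Adding \eqref{e:2} to twice \eqref{e:3} we get $4\lambda^r=8N\lambda+O(\lambda)$. Hence $\lambda^{r-1}=2N+O(1)$ and $\lambda\to13$. Now \eqref{e:2} gives $L_1,L_2\to2$, and \eqref{e:1} gives $L_0\to2$. Using \eqref{e:2} again,
\[
N(L_1-L_2)\to\frac{20+24+52}{26}=\frac{48}{13}.
\]

For $t=0$, the linear system formed by \eqref{e:1}, \eqref{e:2} and $v_1+v_2=2$ has the unique solution $(-6,5,-3)$. So for $t\in[1/N,3/N]$ it has a unique solution $(-6,5,-3)+O(1/N)$, depending continuously on $t$. On this solution, the right side of \eqref{e:3} minus the left side is $-4+2Nt+O(1/N)$. It therefore vanishes at some $t=\mu$ with $N\mu\to2$, and this defines $a$. By \eqref{e:2}, $5a_0+6a_1=-\mu+O(\mu^r)$. Finally, by \eqref{e:1},
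\[
12a_1+20a_2=5\mu a_0-3(5a_0+6a_1)=-27\mu+o(\mu).\qedhere
\]
\end{proof}

\subsection{The linearized system}

We first replace the sine in \eqref{e:bounce} by its argument. Put $\nu=\lambda\mu$, so that $N\nu\to26$, and define
\[
G_b(p,\theta)=\bigl(p+L_b(\theta+\tfrac{a_b}2),\ \theta+a_b\bigr),\qquad \Lambda(p,\theta)=(\nu p,\mu\theta).
\]
For a word $w$, let $G_w$ be the composition of the $G_b$ along $w$, starting with the first letter. The involution $(p,\theta)\mapsto(p,-\theta)$ conjugates $G_b$ to its inverse. So an orbit read backward, with the signs of $\theta$ changed, is again an orbit; we call it the \emph{reverse} orbit. If $w$ is a palindrome, pairing symmetric letters gives
\begin{equation}\label{e:pal}
G_w(p,\theta)=\bigl(p+L_w(\theta+\tfrac{a_w}2),\ \theta+a_w\bigr).
\end{equation}
In particular $G_{\tau(b)}\circ\Lambda=\Lambda\circ G_b$.

The word $2121$ takes a trajectory issuing from $O$ almost exactly back to $O$. Indeed, the first coordinate of $G_{2121}(0,0)$ is
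\[
L_2(a_1+2a_2)+L_1(2a_1+3a_2)=2(3a_1+5a_2)+(L_1-L_2).
\]
By Lemma~\ref{l:eigen} we obtain
\begin{equation}\label{e:trunk}
G_{2121}(p,\theta)=(p+8\theta-c\mu,\ \theta+4),\qquad c\to\frac{27}2-\frac{24}{13}\in(11,12).
\end{equation}

Let $\|(p,\theta)\|=\max(|p|,|\theta|)$. Put $d_1=d_2=40$, $d_3=d_4=100N$, and $d_{b+2}=2\nu d_b$ for $3\le b\le n-2$. Define the compact sets
\[
D_b=\{\|z\|\le d_b\}\quad(b\ge1),\qquad
D_0=\{\|(p,\theta)\|\le40,\ p\ge-1,\ \theta\ge0,\ p+\theta\ge\tfrac72\}.
\]

\begin{definition}
Let $z_i=(p_i,\theta_i)=G_{b_i}(z_{i-1})$ be an orbit along a finite or bi-infinite word $(b_i)$. It is \emph{admissible} if
\begin{enumerate}
\item $z_{i-1}\in D_{b_i}$ for every letter $b_i$;
\item for any two consecutive letters, either $\{b_i,b_{i+1}\}$ is a positive pair and $p_i>0$, or it is a negative pair and $p_i<0$.
\end{enumerate}
It is \emph{strictly admissible} if moreover each $z_{i-1}$ is interior to $D_{b_i}$. We use the same terms, with the same sets $D_b$, for perturbations of the maps $G_b$.
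\end{definition}

The following lemma is the heart of the construction.

\begin{lemma}\label{l:key}
If $r$ is large enough, then for every letter $b$ and every $z\in D_b$ the orbit of $\Lambda z$ along $\tau(b)$ is strictly admissible.
\end{lemma}

\begin{proof}
For $1\le b\le n-2$ this follows from $\|\Lambda z\|\le\nu\|z\|$.

As $r\to\infty$, the pairs $(L_b,a_b)$ for $b=0,1,2,3$ tend to $(2,-6)$, $(2,5)$, $(2,-3)$, $(26,0)$. The limiting maps have the following orbits:
\begin{align*}
\text{(A)}\quad&(0,0)\xrightarrow{2}(-3,-3)\xrightarrow{1}(-4,2)\xrightarrow{2}(-3,-1)\xrightarrow{1}(0,4),\\
\text{(B)}\quad&(0,4)\xrightarrow{0}(2,-2)\xrightarrow{1}(3,3)\xrightarrow{0}(3,-3)\xrightarrow{1}(2,2)\xrightarrow{0}(0,-4),\\
\text{(C)}\quad&(0,4)\xrightarrow{2}(5,1)\xrightarrow{3}(31,1)\xrightarrow{2}(30,-2)\xrightarrow{3}(-22,-2),\\
\text{(D)}\quad&(0,0)\xrightarrow{1}(5,5)\xrightarrow{0}(9,-1)\xrightarrow{1}(12,4)\xrightarrow{0}(14,-2)\xrightarrow{1}(15,3)\\
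&\qquad\xrightarrow{0}(15,-3)\xrightarrow{1}(14,2)\xrightarrow{0}(12,-4)\xrightarrow{1}(9,1)\xrightarrow{0}(5,-5)\xrightarrow{1}(0,0).
\end{align*}
All these states have norm less than $40$. Every state followed by the letter $0$ is interior to $D_0$. At every intermediate state, $p$ is non-zero and has the required sign. The same holds for the reverse orbits, since (B) and (D) are their own reverses, while (A) and (C) do not involve the letter $0$. So for large $r$ we only have to examine the junctions of these pieces, where the limit of $p$ is zero, and the long blocks $3(43)^m$.

\emph{The case $b=0$.} Let $z=(p,\theta)\in D_0$ and $(p',\theta')=G_0(z)=(p+2\theta-6,\theta-6)+o(1)$. As $\Lambda z\to0$, the orbit converges, uniformly in $z$, to (A) followed by (B) and by the reverse of (A). At both junctions the pair is $\{0,1\}$, so we need $p_4>0$ and $p_9>0$. The orbit ends at $\Lambda(p',\theta')$. Applying \eqref{e:trunk} to it and to its reverse, and using the definition of $D_0$, we get
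\begin{align*}
p_4/\mu&=\lambda p+8\theta-c=8(p+\theta)+5p-c+o(1)\ge23-c+o(1),\\
p_9/\mu&=\lambda p'-8\theta'-c=13(p+\theta)+5\theta-30-c+o(1)\ge\tfrac{31}2-c+o(1).
\end{align*}
Both are positive for large $r$.

\emph{The cases $b=n-1$ and $b=n$.} Here $L_{\tau(b)}=O(N)$, so a difference between initial states is amplified along $\tau(b)$ by a factor $O(N)$ at most. The three states $\Lambda z$, $(0,0)$ and $z^*=(0,-\mu a_b/2)$ have norm $O(N(2\nu)^{r-1})$. Hence their orbits stay within $o(\mu)$ of each other. By \eqref{e:pal} the orbit of $z^*$ is its own reverse. It is thus enough to check the first half of the word, for any one of the three orbits, with a margin at least $\mu$.

For $b=n$ the orbit of $(0,0)$ begins close to (A) followed by (C). At the junction the pair is $\{1,2\}$ and $p=-c\mu$, which has the required sign.

For $b=n-1$ it begins close to (D) followed by (A) and (C). At both junctions the pair is $\{1,2\}$. Since $L_u\to22$ and $a_u=-\mu+o(\mu)$, formula \eqref{e:pal} shows that the state at the first junction is $(-11\mu,-\mu)+o(\mu)$. By \eqref{e:trunk}, at the second one $p=-(19+c)\mu+o(\mu)$. Both signs are as required.

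It remains to follow the orbit of $z^*$ along the central block $3(43)^m$, where $m=N$ or $N+1$. The first letter of the block is the last letter of (C), and after it $p=-22+o(1)$. Along the block, the quantities $\theta_{i-1}+a_{b_i}/2$ form an arithmetic progression with difference $(a_3+a_4)/2=\mu$. By symmetry its central term is zero. So its first $m$ terms are negative and not smaller than $-m\mu=-2+o(1)$. As $L_3,L_4\to26$, the coordinate $p$ decreases up to the center and stays above $-60N$. By symmetry, $-60N<p<-21$ and $|\theta|<3$ at all the states inside the block. These states are interior to $D_3=D_4$, and $\{3,4\}$ is a negative pair.
\end{proof}

We also record that, for large $r$,
\begin{equation}\label{e:height}
p+\tfrac12L_0\theta>3\quad\text{on }D_0,\qquad |p|+\tfrac12L_0|\theta|<\tfrac14\quad\text{on }D_n\cup G_n(D_n).
\end{equation}
The first inequality follows from $L_0\to2$. The second follows from $L_n=O(N)$, $d_n=100N(2\nu)^{r-2}$ and $a_n=O(\mu^{r-1})$.

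\subsection{The Euclidean system}

From now on $r$ is fixed, so large that $\nu<1$ and that Lemma~\ref{l:key} and \eqref{e:height} hold. Constants may depend on $r$. For a positive vector $L'$ and $s>0$ put
\[
G_b^{L',s}(p,\theta)=\Bigl(p+\frac{L'_b}s\sin\bigl(s(\theta+\tfrac{a_b}2)\bigr),\ \theta+a_b\Bigr).
\]
By \eqref{e:bounce}, the mirror $(L'_b,sa_b)$ sends the state $sz$ to the state $sG_b^{L',s}(z)$.

\begin{proposition}\label{p:orbit}
There are $\delta_0,s_0>0$ with the following property. If $|L'_b/L_b-1|\le\delta_0$ for all $b$ and $0<s\le s_0$, then the maps $G_b^{L',s}$ have a bi-infinite admissible orbit $(b_i,z_i)_{i\in\mathbb Z}$ such that:
\begin{enumerate}
\item $\theta_i$ takes infinitely many values;
\item for every $i$ there is a sequence $j\to+\infty$ along which $b_{j+1}=b_{i+1}$ and $z_j\to z_i$;
\item for every $k$ the set $\{z_i\}$ is covered by $O(\lambda^k)$ balls of radius $O(\nu^k)$.
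\end{enumerate}
\end{proposition}

\begin{proof}
As $(L',s)\to(L,0)$, the maps $G_b^{L',s}$ converge to $G_b$ uniformly on compact sets. Strict admissibility of a finite orbit is an open condition, and the $D_b$ are compact. So there is $\delta_0>0$ such that Lemma~\ref{l:key} holds for the maps $G_b^{L',s}$ whenever $|L'_b/L_b-1|\le2\delta_0$ for all $b$ and $s\le\delta_0$.

Write $\tau(b)=b_1\cdots b_m$ and put $\psi_i=a_{b_1}+\dots+a_{b_{i-1}}+\frac12a_{b_i}-\frac12\mu a_b$. As $\tau(b)$ is a palindrome, $\psi_{m+1-i}=-\psi_i$. The addition formula for the sine then gives the exact identity
\begin{equation}\label{e:renorm}
G^{L',s}_{\tau(b)}\circ\Lambda=\Lambda\circ G_b^{L'',\mu s},\qquad\text{where}\quad L''_b=\frac1\lambda\sum_{i=1}^mL'_{b_i}\cos(s\psi_i).
\end{equation}
Iterating $(L',s)\mapsto(L'',\mu s)$ we get a sequence $(L^{(k)},\mu^ks)$ with $L^{(0)}=L'$. We call the corresponding maps the system of \emph{level} $k$. Since $M$ is non-negative and $ML=\lambda L$, there is a constant $C$ such that, for small $s$,
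\[
(1-\delta_0)\prod_{j\ge0}(1-C\mu^{2j}s^2)\le \frac{L^{(k)}_b}{L_b}\le1+\delta_0 .
\]
So, if $s_0$ is small, Lemma~\ref{l:key} holds at every level.

Given an admissible orbit of level $k+1$, apply $\Lambda$ to its states and $\tau$ to its letters. By \eqref{e:renorm} we obtain an orbit of level $k$, and it is admissible. Inside each word $\tau(b)$ this is Lemma~\ref{l:key}. Between two such words it holds because $\Lambda$ preserves the sign of $p$ and $\tau$ preserves the sign of pairs.

The central letter of $\tau(0)$ is $0$. For $z\in D_0$, let $\Phi_k(z)\in D_0$ be the state preceding this letter in the level $k$ orbit of $\Lambda z$ along $\tau(0)$. The maps $\Phi_k\colon D_0\to D_0$ are continuous. By compactness there are $\zeta_k\in D_0$ with $\zeta_k=\Phi_k(\zeta_{k+1})$ for all $k\ge0$. For $j\ge k$, the state $\zeta_j$ produces an admissible orbit of level $k$ along $\tau^{j-k}(0)$. As $j$ grows these orbits extend each other on both sides. Their union is a bi-infinite admissible orbit $\mathcal O_k$, in which the letter $0$ occurs at arbitrarily large times. We claim that $\mathcal O_0$ has the required properties.

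For each $k$, the orbit $\mathcal O_0$ is a concatenation of blocks, one for each letter $b$ of $\mathcal O_k$. Such a block follows the word $\tau^k(b)$, which has $O(\lambda^k)$ letters, and it starts in $\Lambda^k(D_b)$. Compare two blocks with the same $b$. Initially their $p$ differ by $O(\nu^k)$ and their $\theta$ by $O(\mu^k)$. The difference of the $\theta$ is constant, and each letter changes the difference of the $p$ by $O(\mu^k)$. Hence the two blocks stay $O(\nu^k)$-close, which proves (3). It also proves (2): a given index lies in the central block $\tau^k(0)$ for all large $k$, and blocks of this type occur at arbitrarily large times. Finally, across the central block $\theta$ changes by $\mu^ka_0\ne0$, which proves (1).
\end{proof}

\section{Nowhere dense $\omega$-limit sets}\label{s:thin}

The mirrors of the previous section lie at very different distances from $O$. To put them in convex position we fold the paths leading to them, and then we fold the cone. We shrink $\delta_0$ and $s_0$ so that \eqref{e:height} still holds with $L'_0$ and $G_n^{L',s}$ in place of $L_0$ and $G_n$.

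\begin{proposition}\label{p:convex}
There are $L'$ and $s$ as in Proposition~\ref{p:orbit}, and a convex polygon $\Pi$, such that every bi-infinite admissible orbit of the maps $G_b^{L',s}$ determines a billiard trajectory in $\Pi$ that avoids the vertices. The trajectory has one piece for each letter $b_i$. This piece has bounded length, and it is obtained from the line with state $sz_{i-1}$ by a folding that depends only on $b_i$.
\end{proposition}

\begin{proof}
\emph{Step 1: broken paths in the cone.} Use polar coordinates on $\mathcal C$, with angle $\varphi\in\mathbb R/n\pi\mathbb Z$, such that the $x$-axis of $H_j$ is the ray $\varphi=j\pi$. On $H_n$ the coordinate $y$ then increases with $\varphi$. For large $T$ we can choose pairwise distinct integers $m_0,\dots,m_n\ge3$, with $m_0$ even and $m_0+3\le m_n$, such that
\[
\Bigl|\frac{4m_b+2}{TL_b}-1\Bigr|<\frac{\delta_0}2\qquad(0\le b\le n).
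\]
For $1\le j\le n$ and $0\le i\le m_j$ put $e_{j,i}=i$, except that $e_{j,i}=i+\frac14$ when $i=m_j-1$ or $(j,i)=(n,m_0-1)$. For small $\xi>0$, let $A_{j,i}$ be the point of the unit circle of $\mathcal C$ with
\[
\varphi=(j+i)\pi-\xi e_{j,i}.
\]
We call $e_{j,i}$ its \emph{offset}. The angle between $A_{j,i}$ and $A_{j,i+1}$ is slightly less than $\pi$, so they are joined by a chord passing close to $O$. Let $P_j$ be the broken path $O,A_{j,0},\dots,A_{j,m_j}$. Its length up to $A_{j,i}$ tends to $2i+1$ as $\xi\to0$.

At each $A_{j,i}$ with $i<m_j$ place the mirror that reflects the incoming segment to the outgoing one. We call these mirrors \emph{ordinary}. At each $A_{j,m_j}$, and also at $A_{n,m_0}$, place a \emph{final} mirror perpendicular to the incoming chord.

Each mirror cuts off a short closed arc of the unit circle, possibly a point. By the inscribed angle theorem, for an ordinary mirror the ends of this arc have offsets $e_{j,i}$ and $\frac12(e_{j,i-1}+e_{j,i+1})$, where $e_{j,-1}=0$. So its offsets lie in $[i,i+\frac12]$. For a final mirror the ends have offsets $e_{j,i-1}=i-\frac34$ and $e_{j,i}=i$.

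Near a given ray $\varphi=h\pi$ there is at most one point $A_{j,i}$ for each $i$, and its offset is $i$ or $i+\frac14$. If the point of index $i$ carries a final mirror, then the point of index $i-1$ near the same ray, if it exists, lies on another path. Its offset is $i-1$, because the $m_b$ are distinct. Hence the arc cut off by a mirror contains none of the points $A_{j,i}$ other than its own.

\emph{Step 2: folding the cone.} Put $\alpha=\frac{n\pi}{2(n+1)}$ and $\varphi_0=-\frac{\pi}{4(n+1)}$. The reflections of $\mathcal C$ in the rays $\varphi_0$ and $\varphi_0+\alpha$ generate a finite dihedral group. The quotient is a planar wedge $V$ of angle $\alpha<\pi/2$, and straight lines avoiding $O$ project to billiard paths in $V$. We have
\[
j\pi-\varphi_0\equiv\bigl(j+\tfrac14\bigr)\frac\pi{n+1}\pmod{2\alpha},
\]
so the $n$ rays $\varphi=j\pi$ project to distinct interior rays of $V$. Thin sectors around them project isometrically onto disjoint sectors.

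Fix $\xi$ small. Let $\Pi_0$ be the intersection of $V$ with the half-planes that contain $O$ and are bounded by the projected mirrors. It is a convex polygon. By Step 1, the projection of each $A_{j,i}$ lies strictly inside all the half-planes except those of its own mirrors. So it is an interior point of a side, and distinct points lie on distinct sides. The only exception is $A_{n,m_0}$, which becomes the vertex between its two mirrors. Every segment of the projection of $P_j$ has an endpoint near $O$. By convexity this projection is a billiard path in $\Pi_0$, provided that at $A_{n,m_0}$ we reflect in the ordinary mirror.

\emph{Step 3: tilting the final mirrors.} Rescale by $1/T$, and unfold $P_j$ along its ordinary mirrors onto the $x$-axis of $H_j$. The final mirrors become perpendicular to this axis. Twice their distances from $O$ differ from the corresponding $L_b$ by less than $\delta_0L_b$, if $\xi$ was small enough.

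At the vertex $A_{n,m_0}$ the final mirror bounds $\Pi_0$ on the side of smaller offsets, that is, of larger $\varphi$. At $A_{n,i}$ the direction of increasing $\varphi$ unfolds to the direction of increasing $(-1)^iy$. As $m_0$ is even, this final mirror unfolds into the side $y\ge0$.

Now let $s>0$ be small. Rotate the final mirror at each $A_{j,m_j}$ about this point, so that it unfolds to a mirror $(L'_j,sa_j)$. Move the final mirror at $A_{n,m_0}$ so that it unfolds to a mirror $(L'_0,sa_0)$ meeting the adjacent ordinary mirror at height $y=s$. Let $\Pi$ be the resulting convex polygon. For small $s$, the pair $(L',s)$ satisfies the hypotheses of Proposition~\ref{p:orbit}.

The sets $D_b$ are compact. So, for small $s$ and $z\in D_b$, the trajectory leaving with state $sz$ follows the corresponding path closely, bounces on a final mirror, and comes back along the same path. The only alternative arises on $P_n$, at the vertex. The trajectory arrives there at height $s(p+\frac12L'_0\theta)+O(s^2)$. By \eqref{e:height}, for $z\in D_0$ this height exceeds $2s$, and the trajectory hits the final mirror $0$. For $z\in D_n$ the height is less than $s/2$, both on the way out and on the way back. In that case the trajectory uses the ordinary mirror twice, and the final mirror $n$ in between.

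In all cases it returns near $O$ with state $sG_b^{L',s}(z)$. Along an admissible orbit we have $p_i\neq0$, so the trajectory misses $O$. The sign of $p_i$ sends it into the half-plane of the next letter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
(1) Apply Proposition~\ref{p:convex} to the orbit given by Proposition~\ref{p:orbit}. By Proposition~\ref{p:orbit}(1), the billiard trajectory has infinitely many directions, so it is not periodic. By (2), it returns arbitrarily close to each of its positions and directions, so it is recurrent. By (3), for every $k$ it lies in the $O(\nu^k)$-neighbourhood of $O(\lambda^k)$ paths of bounded length. Its closure $K$ is therefore covered by $O(\lambda^k\nu^{-k})$ discs of radius $\nu^k$, and
\[
\dim_HK\le1+\frac{\log\lambda}{\log(1/\nu)}.
\]
As $r\to\infty$ we have $\lambda\to13$ and $\nu\to0$. So the right side is less than $1+\delta$ for large $r$.

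(2) Glue two copies of $\Pi$ along their boundaries. We get a flat sphere whose cone angles lie in $(0,2\pi)$. It defines a Fuchsian connection with real periods on $\mathbb P^1(\mathbb C)$, with residues in $(-1,0)$. The billiard trajectory lifts to a non-periodic geodesic $\sigma\colon\mathbb R\to S^o$. Its $\omega$-limit set lies in the two copies of $K$, so it has dimension less than $1+\delta$.

Let $\jmath$ be the isometry exchanging the two copies, and let $v=\sigma'(0)$. Write $\omega(v)$ for the limit set of $v$ in the unit tangent bundle of $S^o$. It contains $v$ or $\jmath v$. In the second case $v\in\jmath\,\omega(v)=\omega(\jmath v)\subseteq\omega(v)$. So in both cases $v\in\omega(v)$, and $\sigma$ is recurrent.
\end{proof}

\begin{remark}
Let $\delta\le1$, and let $W$ be the limit set of the geodesic $\sigma$ just constructed. By Theorem~\ref{t:simple}, every tail of $\sigma$ crosses itself. Almost every geodesic segment $I$ crossing $\sigma$ avoids its countably many double points and, by Fubini's theorem, meets $W$ in a set of zero length. By recurrence no crossing point of $I$ and $\sigma$ is isolated. Thus $I\cap W$ is uncountable and totally disconnected. In this sense the transversally Cantor-like behaviour, which real periods exclude for simple geodesics, does occur for self-intersecting ones.
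\end{remark}

\end{document}
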